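# Exact Ground-State Energy of the Random-Field Ising Ladder at All Field Strengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the ground-state energy of the two-leg Ising ladder in random fields $\pm h$, with arbitrary bias, for every value of $h/J$. In the previously unsolved range $h>J$ the ladder is mapped exactly onto a chain with random bonds. The energy has infinitely many kinks there, at $h=J(1+2/k)$, and the residual entropy between them is also derived. Strips of any width are solved in weak fields. For widths three and larger we prove that the kinks are dense in an interval, so the ladder is the widest strip with a piecewise linear energy.

**Keywords:** random-field Ising model, ladder, exact solution, ground-state energy, residual entropy

## 1. Introduction

Few disordered spin systems beyond the single chain have an exactly known ground-state energy. Derrida, Vannimenus and Pomeau [1] introduced the zero-temperature transfer matrix and solved the random-field chain and the random-bond ladder. Dress, Amic and Luck [2] and Kadowaki, Nonomura and Nishimori [3] developed the method further. More recent exact work treats a restricted $\pm J$ ladder in a uniform field [4] and the random-field chain at large coupling [5].

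Hamasaki and Nishimori [6] solved the ladder in random fields $\pm h$ for $h<J$. In that range the two spins of a rung are parallel, and the ladder reduces to a chain with three field values. The reduction fails for $h>J$. They left this range open, together with the entropy and the extension to wider strips. We know of no later solution.

In this paper we complete the solution of the ladder. The main observation is that a run of rungs with opposite fields acts as a single weakened bond. The resulting chain can be solved without constructing a transition matrix. The energy is given by eq. (14) for equal couplings, and by eq. (11) for a range of unequal ones. We also obtain the residual entropy, eq. (19), and the weak-field energy of a strip of any width, eq. (20). Finally, we show that for wider strips the energy has a kink at every rational $h/J$ in an explicit interval.

The model is defined in §2 and mapped onto a chain in §3. The distribution of the energy difference in this chain is found in §4. The energy and the entropy follow in §5 and §6. Wider strips are treated in §7, with one proof deferred to the Appendix. The results are discussed in §8.

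## 2. Model

We consider a strip of $N$ columns and $L$ rows with open boundaries,

$$
H=-J\sum S_{n,i}S_{n+1,i}-K\sum S_{n,i}S_{n,i+1}-h\sum\tau_{n,i}S_{n,i},
$$

where $S_{n,i}=\pm1$ and $J,K,h>0$. The signs $\tau_{n,i}$ are independent, equal to $+1$ with probability $x\in(0,1)$ and to $-1$ with probability $y=1-x$. The ladder of Ref. [6] is the case $L=2$, $K=J$. We write

$$
u=xy,\qquad w=1-2u=x^2+y^2,\qquad t_+=\max(t,0),\qquad t_-=\max(-t,0).
$$

Let $N_J$ and $N_K$ count the broken horizontal and vertical bonds, and let $N_h$ count the spins that oppose their fields. Up to a constant, $H$ is twice the *cost*

$$
C=JN_J+KN_K+hN_h .
$$

Cutting the strip between two columns changes $\min C$ by at most $LJ$. Hence $c_L=\lim_{N\to\infty}\min C/N$ exists almost surely and in the mean. The ground-state energy per spin is

$$
E_L=-J-\frac{L-1}{L}K-h+\frac{2c_L}{L}. \tag{1}
$$

It is concave and continuous in $h$. A *kink* is a value of $h$ at which its slope jumps.

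In §3–§6 we take $L=2$ and assume

$$
\varepsilon\equiv h-K>0,\qquad h+K\ge 2J. \tag{2}
$$

These conditions imply $h>J$. For $K\ge J$ they cover all $h>K$. The complementary range $h\le K$ is included in §7.1.

## 3. Spin configurations in the ground state

### 3.1 States of a rung

We call a rung *uniform* if its two fields are equal and *mixed* otherwise. A mixed rung is *split* if both of its spins follow their fields. A mixed rung costs $K$ when split and $h$ when its spins are parallel.

Suppose a rung has antiparallel spins but is not split. At least one of its spins opposes its field. Reversing that spin saves $K+h$ on the rung and costs at most $2J$ on the leg. By (2), we may therefore assume that every rung is either parallel or split. If $h+K>2J$, this holds in every ground state.

### 3.2 From runs to random bonds

A *gap* is the possibly empty sequence of mixed rungs between two successive uniform rungs. It consists of *runs*, which are maximal sequences of rungs with identical fields. Successive runs alternate between the field patterns $(+,-)$ and $(-,+)$. We fix the spins $\sigma,\sigma'=\pm1$ of the two bounding rungs and minimize over the gap.

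First take a single run of length $\ell$. If no rung is split, the least cost is $\ell h+2J\,\mathbf 1_{\sigma\ne\sigma'}$. If some rung is split, at least one leg bond is broken on each side of it. The cost is then at least $\ell K+2J$, with equality only when the whole run is split. The minimum is thus

$$
\ell h-(\ell\varepsilon-2J)_+ +(2J-\ell\varepsilon)_+\,\mathbf 1_{\sigma\neq\sigma'}. \tag{3}
$$

For several runs, insert between each pair of successive runs an auxiliary parallel rung with no field, and minimize over its spin. By the triangle inequality, this cannot lower the number of broken leg bonds at the junction. It does not raise that number either. If one neighbour is parallel, the auxiliary rung can copy it. If both are split, they are split in opposite ways, and two bonds are broken with or without the insertion.

The runs are therefore bonds of the form (3) connected in series. When $\sigma\ne\sigma'$, the weakest of them is broken. Apart from a constant, the gap is equivalent to one bond whose breaking costs

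$$
T=(2J-M\varepsilon)_+ , \tag{4}
$$

where $M$ is the length of its longest run, with $M=0$ for an empty gap.

The ladder has now become a chain whose sites are the uniform rungs. Site $j$ has a field sign $\eta_j$, equal to $+1$ or $-1$ with probabilities $a=x^2/w$ and $b=y^2/w$. It costs $2h$ if its spin opposes $\eta_j$. The bond between sites $j$ and $j+1$ costs $T_j$ if broken. All the $\eta_j$ and $T_j$ are independent.

The densities of uniform rungs, mixed rungs and runs of length $\ell$ are $w$, $2u$ and $2(1-u)^2u^\ell$, respectively. The incomplete gaps at the two ends contribute $o(N)$. Hence

$$
c_2=2uh-2(1-u)^2\sum_{\ell\ge1}u^\ell(\ell\varepsilon-2J)_+ +w\,c^{*}, \tag{5}
$$

where $c^*$ is the minimal cost per site of the chain.

## 4. Probability distribution

### 4.1 Recursion relation

Let $W_j(\sigma)$ be the least cost of sites $1,\dots,j$ and bonds $1,\dots,j$ when spin $j+1$ equals $\sigma$. Define the energy difference

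$$
D_j=W_j(-\eta_j)-W_j(\eta_j).
$$

We have $D_1=T_1$. Suppose $0\le D_j\le 2J$. After the field at site $j+1$ is added, the spin $-\eta_{j+1}$ costs more than the spin $\eta_{j+1}$ by $\hat D_{j+1}=2h+\eta_j\eta_{j+1}D_j$. This is positive because $h>J$. Adding the next bond gives

$$
D_{j+1}=\min(\hat D_{j+1},T_{j+1}),\qquad
W_{j+1}(\eta_{j+1})=W_j(\eta_j)+D_j\,\mathbf 1_{\eta_{j+1}\ne\eta_j}. \tag{6}
$$

In particular $0\le D_{j+1}\le 2J$.

Whenever $\eta_{j+1}=\eta_j$, we have $D_{j+1}=T_{j+1}$ and the past is forgotten. The process $(\eta_j,D_j)$ therefore has a unique stationary distribution and obeys the law of large numbers. From (6),

$$
c^*=ab\,\bigl(\langle D\mid\eta=+\rangle+\langle D\mid\eta=-\rangle\bigr).
$$

### 4.2 Stationary distribution

For $0<s<2h$ put

$$
F(s)=P(T>s),\qquad f_\pm(s)=P(D>s\mid\eta=\pm),
$$

and let a tilde denote the substitution $s\to 2h-s$. Except at countably many $s$, eq. (6) gives

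$$
f_+=F\,(1-b\tilde f_-),\qquad f_-=F\,(1-a\tilde f_+).
$$

Only the two arguments $s$ and $2h-s$ are coupled, so the system closes:

$$
f_+=\frac{F(1-b\tilde F)}{1-abF\tilde F},\qquad
f_-=\frac{F(1-a\tilde F)}{1-abF\tilde F}. \tag{7}
$$

Integrating over $s$ and symmetrizing under $s\to2h-s$, we find

$$
c^*=ab\int_0^{2h}\frac{F+\tilde F-F\tilde F}{1-abF\tilde F}\,ds. \tag{8}
$$

### 4.3 Distribution of the bonds

A specified gap of $n$ rungs has probability $wu^n$. For $i\ge1$ put $U_i=u+\dots+u^{i-1}$, with $U_1=0$. The gaps made of $r\ge1$ runs, all shorter than $i$, have total probability $2wU_i^{\,r}$. Adding the empty gap gives $P(M<i)=w(1+U_i)/(1-U_i)$. Thus $P(M<i)=w\varphi_i$ for every integer $i$, where

$$
\varphi_i=\frac{1-u^i}{1-2u+u^i}\quad(i\ge1),\qquad \varphi_i=0\quad(i\le0). \tag{9}
$$

By (4),

$$
F(s)=w\varphi_{i(s)},\qquad i(s)=\lceil(2J-s)/\varepsilon\rceil .
$$

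## 5. Exact energy

### 5.1 General couplings

Define

$$
\Psi(i,j)=\frac{u^2(\varphi_i+\varphi_j-w\varphi_i\varphi_j)}{1-u^2\varphi_i\varphi_j}. \tag{10}
$$

Since $ab=u^2/w^2$, eqs. (1), (5) and (8) give, throughout the region (2),

$$
E_2=-J-\frac K2-wh-2(1-u)^2\sum_{\ell\ge1}u^\ell(\ell\varepsilon-2J)_+
+\int_0^{2h}\Psi\bigl(i(s),i(2h-s)\bigr)\,ds . \tag{11}
$$

The integrand is a step function, so the integral is a finite sum. Its steps lie at $s=2J-\ell\varepsilon$ and $s=2h-2J+\ell\varepsilon$ with $\ell\ge0$. Expression (11) is linear in $h$ as long as no two steps cross, no step reaches an endpoint, and no $\ell\varepsilon-2J$ changes sign. Kinks are therefore possible only at

$$
h=K+\frac{2J}{k}\quad(k\ge1),\qquad h=\frac{4J+kK}{k+2}\quad(k\ge0). \tag{12}
$$

### 5.2 Equal couplings

For $K=J$, all the values (12) belong to the single sequence

$$
h_k=J\left(1+\frac2k\right),\qquad k=1,2,\dots
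$$

At $h=h_k$ we have $\varepsilon=2J/k$ and $2h=(k+2)\varepsilon$. On the interval $n\varepsilon<s<(n+1)\varepsilon$, where $0\le n\le k+1$, the indices are $i(s)=k-n$ and $i(2h-s)=n-1$. The term containing the sum over $\ell$ in (11) equals $-2u^{k+1}\varepsilon$. Hence

$$
E_2(h_k)=-\frac32J-wh_k+\frac{2J}{k}R_k,\qquad
R_k=\sum_{i=-1}^{k}\Psi(i,k-1-i)-2u^{k+1}. \tag{13}
$$

Linear interpolation gives our main result. For $k\ge1$ and $h_{k+1}\le h\le h_k$,

$$
\boxed{\;E_2=-\frac32J-wh+\bigl[(k+2)J-kh\bigr]R_{k+1}+\bigl[(k+1)h-(k+3)J\bigr]R_k\;} \tag{14}
$$

For $h\ge3J$ every spin can be taken along its field, and $E_2=-\frac32J-h+6uJ$. Together with the solution for $h\le J$ (Ref. [6], or eq. (21) below), this determines the energy for all $h$ and $x$. We show in §7.2 that every $h_k$ is indeed a kink.

For example, at $x=1/2$ one has $R_1=0$, $R_2=29/96$ and $R_3=11387/21120$, so that

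$$
E_2=\begin{cases}
-h, & h\ge3J,\\[1mm]
-\dfrac{19}{32}J-\dfrac{77}{96}h, & 2J\le h\le3J,\\[3mm]
-\dfrac{1127}{1320}J-\dfrac{7097}{10560}h, & \dfrac53J\le h\le2J.
\end{cases}
$$

As a check, let $k\to\infty$. Then $R_k/k\to u^2w/(w^2-u^2)$, and (13) tends to

$$
E_2(J)=-\frac32J-wJ\,\frac{w^2-3u^2}{w^2-u^2}.
$$

This agrees with the weak-field formula (21) at $h=J$.

## 6. Residual entropy

In this section $K=J$ and $h_{k+1}<h<h_k$ with $k\ge1$, that is, $k<2J/\varepsilon<k+1$. We call a run *short* if $\ell\le k$ and *long* otherwise. The positive values of $T$ are $t_\ell=2J-\ell\varepsilon$ with $0\le\ell\le k$.

### 6.1 Degeneracy of a gap

The equality cases in §3.2 identify all the minimizers of a nonempty gap.

* Suppose the gap has no long run. The minimizer is unique if $\sigma=\sigma'$. If $\sigma\ne\sigma'$, exactly one of the longest runs is split. The number $\mu$ of minimizers is then the number of longest runs.
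* Suppose the gap has a long run. All long runs are split, and each maximal block of short runs is entirely up or entirely down. A block next to a bounding rung follows that rung. A block between two long runs is *free* and contributes a factor 2, whatever $\sigma$ and $\sigma'$ are.

Set $\mu=1$ for empty gaps and for gaps with a long run. The number of ground states is then $2^{\#\text{free blocks}}$ times the number of ground states of the chain, each weighted by $\prod\mu_j$ over its broken bonds. The two end gaps contribute a factor $e^{o(N)}$. Their costs and degeneracies do not depend on the adjacent spin, because $(S_{n,1},S_{n,2})\to(-S_{n,2},-S_{n,1})$ preserves the cost of mixed rungs.

A free block is a nonempty sequence of short runs with a long run on each side. Its density per rung is

$$
2(1-u)\cdot\frac{u^{k+1}}{1-u}\cdot\frac{U_{k+1}}{1-U_{k+1}}\cdot u^{k+1}
=u^{2k+2}(\varphi_{k+1}-1). \tag{15}
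$$

### 6.2 Degeneracy of the chain

Let $g_j(\sigma)$ be the weighted number of minimizers for $W_j(\sigma)$, and put $\nu_j=g_j(-\eta_j)/g_j(\eta_j)$. Then $\ln g_j(\eta_j)$ increases by $\ln\nu_j$ when $\eta_{j+1}\ne\eta_j$, and is unchanged otherwise. The ratio obeys

$$
\nu_{j+1}=\begin{cases}
\mu_{j+1}, & T_{j+1}<\hat D_{j+1},\\
\mu_{j+1}+1/\nu_j, & T_{j+1}=\hat D_{j+1},\\
1/\nu_j, & T_{j+1}>\hat D_{j+1}.
\end{cases}
$$

The last two cases require $\eta_{j+1}\ne\eta_j$. This process also forgets its past whenever two successive signs agree.

In our range of $h$, the value $2h-t_\ell$ never equals a possible $T$. By induction, only three kinds of state occur:

* $D=0$ and $\nu=1$;
* $D=t_\ell$ and $\nu$ is a positive integer;
* $D=2h-t_\ell$ and $1/\nu$ is a positive integer.

Fix $\ell$ and introduce the stationary generating functions

$$
G_\pm(z)=\langle z^{\nu}\mathbf 1_{D=t_\ell}\mid\eta=\pm\rangle,\qquad
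\bar G_\pm(z)=\langle z^{1/\nu}\mathbf 1_{D=2h-t_\ell}\mid\eta=\pm\rangle .
$$

We have $P(T>2h-t_\ell)=w\chi$ with $\chi=\varphi_{k-1-\ell}$, and we put $\kappa=u^2\chi$. The counting of §4.3 gives

$$
P(M<\ell)+\langle z^\mu\mathbf 1_{M=\ell}\rangle=w\Theta(z),\qquad
\Theta(z)=\begin{cases}z,&\ell=0,\\[1mm]
\dfrac{1+U_\ell+zu^\ell}{1-U_\ell-zu^\ell},&\ell\ge1.\end{cases}
$$

Here $\Theta(0)=\varphi_\ell$ and $\Theta(1)=\varphi_{\ell+1}$. Equation (7), taken at $s$ just above $t_\ell$, gives

$$
P(\hat D>t_\ell\mid\eta=+)=\frac{1-y^2\chi}{1-\kappa\varphi_\ell}.
$$

A state with $D=t_\ell$ arises either from $\hat D>t_\ell$ and $M=\ell$, or from $\hat D=t_\ell$ and $M\le\ell$. A state with $D=2h-t_\ell$ arises only from $D=t_\ell$, a sign change and $T>2h-t_\ell$. Therefore

$$
G_+=\frac{1-y^2\chi}{1-\kappa\varphi_\ell}\,w\,(\Theta-\varphi_\ell)+y^2\Theta\,\bar G_-,\qquad
\bar G_-=x^2\chi\,G_+ .
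$$

The equations for $G_-$ and $\bar G_+$ follow by exchanging $x$ and $y$. Solving them, we obtain

$$
wab\,(G_++G_--\bar G_+-\bar G_-)
=\frac{2u^2(1-x^2\chi)(1-y^2\chi)(\Theta-\varphi_\ell)}{(1-\kappa\varphi_\ell)(1-\kappa\Theta)}. \tag{16}
$$

The entropy of the chain per rung is $wab\sum_\pm\langle\ln\nu\mid\eta=\pm\rangle$. It is obtained by replacing each $z^n$ in (16) by $\ln n$ and summing over $\ell$.

The right side of (16) is a linear fractional function of $z$ that vanishes at $z=0$. It therefore equals $\rho_\ell(1-\lambda_\ell)z/(1-\lambda_\ell z)$, where $\rho_\ell$ is its value at $z=1$ and $1/\lambda_\ell$ is its pole. With $\chi_\ell=\varphi_{k-1-\ell}$ and $\kappa_\ell=u^2\chi_\ell$,

$$
\rho_\ell=\frac{2u^2(1-x^2\chi_\ell)(1-y^2\chi_\ell)(\varphi_{\ell+1}-\varphi_\ell)}{(1-\kappa_\ell\varphi_\ell)(1-\kappa_\ell\varphi_{\ell+1})}, \tag{17}
$$

$$
\lambda_0=\kappa_0,\qquad
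\lambda_\ell=\frac{(1+\kappa_\ell)u^\ell}{1-\kappa_\ell-(1+\kappa_\ell)U_\ell}\quad(\ell\ge1). \tag{18}
$$

Adding the free blocks (15), we find the residual entropy per spin,

$$
\mathcal S=\frac12\sum_{\ell=0}^{k}\rho_\ell(1-\lambda_\ell)\sum_{n\ge2}\lambda_\ell^{\,n-1}\ln n
+\frac12u^{2k+2}(\varphi_{k+1}-1)\ln2 . \tag{19}
$$

For $2J<h<3J$ this reduces to $\mathcal S=2\sum_{n\ge2}u^{n+2}\ln n+u^5\ln2/(1-u)$.

## 7. Wider strips

### 7.1 Exact energy in weak fields

Let $L\ge2$ and

$$
h\le h^*_L\equiv\frac{LK}{2\lfloor L^2/4\rfloor}.
$$

Given any configuration, choose a row uniformly at random and copy it onto all rows. The mean of $N_J$ is unchanged. In a column with $j$ down spins, $0<j<L$, the mean number of reversed spins is $2j(L-j)/L$. The mean field cost of that column thus rises by at most $2h\lfloor L^2/4\rfloor/L\le K$, while its vertical bonds save at least $K$. Hence some ground state is constant on every column.

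The strip is then a chain with bond cost $LJ$. A column with $n^+$ positive and $n^-$ negative fields costs $hn^-$ when up and $hn^+$ when down. Put $\xi=n^+-n^-$, where $n^+$ is binomial with parameters $L$ and $x$. We denote the cost per site of this chain by $c^{\rm ch}(h)$, for all $h>0$.

At a kink of a finite chain, two minimizers have different $N_h$. They differ on a union of non-adjacent intervals. Reversing these intervals changes the cost by non-negative amounts that sum to zero, so each amount is zero. One of the intervals changes $N_h$ by a nonzero integer, and it changes the bond cost by $\pm LJ$ or $\pm2LJ$. Thus $c^{\rm ch}$ is linear between the points $h=2LJ/k$, and only even $k$ matter when $L$ is even. Beyond the largest such point its slope is $\langle\min(n^+,n^-)\rangle$.

Let $h=2LJ/k$. Define $W(\pm)$ as in §4.1 and put $Y=[W(-)-W(+)+LJ]/h$. Adding a column replaces $Y$ by $Y+\xi$, truncated to $[0,k]$, and increases $W(+)$ by $hn^--h(Y+\xi)_-$. After its first visit to an endpoint, $Y$ is an integer. As usual for a truncated random walk, the stationary tails $\pi_j=P(Y\ge j)$ satisfy $\pi=v^++\mathsf P\pi$, where

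$$
\mathsf P_{ji}=P(\xi=j-i),\qquad v^\pm_j=P(\pm\xi\ge j),\qquad 1\le i,j\le k .
$$

The matrix $1-\mathsf P$ is invertible because the untruncated walk leaves $\{1,\dots,k\}$ almost surely. Using $(Y+\xi)_-=\xi_--\min(Y,\xi_-)$, we obtain

$$
c^{\rm ch}=h\Bigl[\langle\min(n^+,n^-)\rangle+(v^-)^{\mathsf T}(1-\mathsf P)^{-1}v^+\Bigr]
\qquad\text{at }h=\frac{2LJ}{k}. \tag{20}
$$

Linear interpolation and eq. (1), with $c_L=c^{\rm ch}$, give $E_L$ for all $h\le h_L^*$.

For $L=2$ we have $h_2^*=K$. At $h=2J/k$ the stationary weight of $Y=2j$ is proportional to $(x/y)^{2j}$ for $0\le j\le k$. Then $c^{\rm ch}=2hy-2hy^2P(Y=0)$, which gives

$$
E_2=-J-\frac K2-h(x-y)\,\frac{x^{2k+2}+y^{2k+2}}{x^{2k+2}-y^{2k+2}}
\qquad\text{at }h=\frac{2J}{k}\le K, \tag{21}
$$

with the limit understood at $x=1/2$. For $K=J$ this is the result of Ref. [6].

### 7.2 Dense kinks

The following criterion is proved in the Appendix.

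**Criterion.** *Let $1\le m<L$, $\alpha=mh-K$ and $\beta=K-(m-2)h$. Suppose that $\alpha>0$, that $(L-m)h\ge K$, and that*

$$
n_1\alpha-n_2\beta=2mJ \tag{22}
$$

*for some integers $n_1,n_2\ge0$. If $n_2>0$, suppose also that*

$$
\beta>0,\qquad h\le mJ,\qquad 2(m-1)h\le(m+1)K. \tag{23}
$$

*Then $E_L$ has a kink at $h$ for every $x\in(0,1)$.*

It has three consequences.

**(a) Every $h=K+2J/k$ is a kink of the ladder.** Take $m=1$, $n_1=k$ and $n_2=0$.

**(b) For $K<J$, the kinks of the ladder are dense in $(K,J)$.** Take $m=1$. The conditions hold for $K<h\le J$, and (22) reads $h=K+2(J+n_2K)/(n_1-n_2)$. These values are dense in $(K,J)$.

**(c) For $K=J$ and $L\ge3$, there is a kink at every rational $h/J$ with**

$$
\frac1{\lfloor L/2\rfloor}<\frac hJ\le\frac32 . \tag{24}
$$

If $h>J$, take $m=2$. If $h\le J$, take $m=\lfloor J/h\rfloor+1$, so that $2\le m\le\lfloor L/2\rfloor$ and $(m-1)h\le J<mh$. In both cases all the inequalities of the criterion hold. Write $\alpha/\beta=\alpha'/\beta'$ with positive integers $\alpha',\beta'$. Since $(m-2)\alpha+m\beta=2J$, eq. (22) is solved by

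$$
n_1=m(m-2)+r\beta',\qquad n_2=r\alpha'-m^2
$$

for any sufficiently large integer $r$.

The Appendix also shows that, for $K=J$, the slope $dE_L/dh$ changes only by jumps, and only at rational $h/J$. In the interval (24) the kinks are therefore exactly the rational points.

## 8. Discussion

We have solved the bimodal random-field ladder at zero temperature for all field strengths whenever $K\ge J$. This includes the range $h>J$ left open in Ref. [6]. The energy is piecewise linear, with kinks accumulating only at $h=0$ and $h=K$. By §7.2(b), this structure holds precisely when $K\ge J$.

The kinks $h_k$ have a simple origin: at $h=h_k$ it becomes favourable to split a run of $k$ mixed rungs. Similar sequences of singular fields occur on the Bethe lattice [7] and were proposed for the square lattice [8]. On the square lattice, Bastea and Duxbury [9] found numerically that the entropy has spikes at many rational $h/J$.

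The result of §7.2(c) limits the extension to wider strips suggested in Ref. [6]. For $L\ge3$ the energy is not linear on any subinterval of (24). A formula with coefficients that are constant on intervals of $h$, such as (14), cannot exist there. For even $L\ge4$ the lower end of (24) equals $h_L^*/J$, so eq. (20) covers the entire weak-field range below the onset of dense kinks.

We have not obtained a closed form for the ladder in the region $K<h<2J-K$, which exists only for $K<J$, or for wider strips above $h_L^*$. The magnetization and the entropy exactly at the kinks are also not treated here.

## Appendix: Proof of the criterion

We use the known relation between random-field ground states and network flows [10]. Describe a configuration by its set $\Omega$ of down spins. Let ${\rm cap}(A,B)$ be the sum of the couplings of the bonds joining $A$ to $B$. Then

$$
C(\Omega)=C(\emptyset)+{\rm cap}(\Omega,\Omega^c)+h\sum_{v\in\Omega}\tau_v .
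$$

**Field pattern.** Arrange $n_1$ steps $+\alpha$ and $n_2$ steps $-\beta$ into a path $\gamma_0=0,\gamma_1,\dots,\gamma_n=2mJ$ that stays in $[0,2mJ]$, where $n=n_1+n_2$. This is trivial if $n_2=0$. Otherwise $\alpha+\beta=2h\le2mJ$, and we step up whenever that does not overshoot. If it would overshoot, the position exceeds $2mJ-\alpha\ge\beta$. By (22) a down step then remains, and it can be taken. When the up steps are exhausted, (22) shows that no down step remains.

Let $X$ consist of rows $1,\dots,m$ in columns $1,\dots,n$. In the column of an up step, all $m$ fields of $X$ are negative. In the column of a down step, the field in row 1 is positive and the other $m-1$ are negative. Put $d=\lceil J/h\rceil$, and let $Q$ consist of all $L$ rows in columns $1-2d,\dots,n+2d$. All fields in $Q\setminus X$ are positive.

**Flow.** We construct a flow, bounded on each bond by its coupling, with two properties:

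1. Every bond entering $Q$ is saturated inward, and every bond leaving $X$ is saturated outward.
2. The net outflow at a site $v$ equals $-h\tau_v$ in $X$, and is at least $-h\tau_v$ in $Q\setminus X$.

Each row of $X$ carries the rightward flow $\gamma_t/m-J\in[-J,J]$ between columns $t$ and $t+1$, for $0\le t\le n$. The upward flow from row $i$ to row $i+1$, for $1\le i\le m$, is

$$
z_i=\frac{iK}{m}\quad\text{(up step)},\qquad
z_i=\frac im(2h+K)-2h\quad\text{(down step)}.
$$

Both expressions increase with $i$ and give $z_m=K$. The last inequality of (23) gives $z_1\ge-K$. The net outflow in an up column is $(\alpha+K)/m=h$ at every site. In a down column it is $(2h+K-\beta)/m=h$, except in row 1, where it is $-h$.

Outside $X$, each flow that leaves $X$ or enters $Q$ continues in a straight line and drops by $h$ per site until it vanishes. Horizontal streams vanish within $d$ sites and vertical ones within $L-m$ sites, so they use disjoint sites. Both properties hold.

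**Two ground states.** For any $\Omega$ put $Z=\Omega\cap Q$. Summing the outflow over $Z$ gives

$$
-h\sum_{v\in Z}\tau_v\le{\rm cap}(Z,Q\setminus Z)-{\rm cap}(Z,Q^c).
$$

Consequently

$$
C(\Omega)-C(\Omega\setminus Q)\ge{\rm cap}(Z,Q\setminus Z)-{\rm cap}(Z,Q^c)+h\sum_{v\in Z}\tau_v\ge0 .
$$

Setting all of $Q$ up therefore never raises the cost. Summing the outflow over $X$ gives ${\rm cap}(X,X^c)=h\Delta$, where $\Delta=-\sum_{v\in X}\tau_v>0$. Once $Q$ is up, reversing $X$ leaves the cost unchanged and lowers $N_h$ by $\Delta$.

Now divide the strip into blocks of the size of $Q$. A positive fraction of them show the pattern. If $p$ interior blocks do, there are two ground states whose values of $N_h$ differ by $p\Delta$. Using them as trial states at $h\pm\delta$, we find for the minimal cost $C_{\min}$

$$
C_{\min}(h+\delta)+C_{\min}(h-\delta)-2C_{\min}(h)\le-p\Delta\,\delta\qquad(0<\delta<h).
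$$

Dividing by $N$ and letting $N\to\infty$ shows that the concave function $c_L$ has a kink at $h$. This proves the criterion.

**Jumps of the slope.** Fix $h_0>0$ and take $d=\lceil J/h_0\rceil$. The same argument with $X$ empty shows that, for all $h\ge h_0$, any block of $2d$ columns with only positive fields may be set up. Divide the strip into blocks of $2d$ columns. The all-positive blocks then cut it into independent segments of finite mean length.

Thus $c_L$ is a weighted sum, over countably many field patterns, of the minimal costs of finite segments. For $K=J$ each of these costs is concave and piecewise linear, with finitely many kinks, all at rational $h/J$. Its slope is bounded by the number of sites in the segment. Hence $dc_L/dh$ is a uniformly convergent sum of monotone step functions, and it changes only by jumps at rational $h/J$.
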